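\documentclass{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\title{A short proof of the invariance of the Gibbs measure\\
for the Anderson nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Barashkov, De Vecchi and
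Zachhuber that the cubic wave equation on $\T^2$ with a white noise potential,
renormalized with the counter term of the standard free field, has an almost
surely global flow preserving its Gibbs measure. Their coupling between the
Anderson and the standard free field is deduced from a single $L^2$ bound on the
difference of two resolvents, which is read off from the quadratic forms.
Neither paracontrolled calculus, nor stochastic control, nor estimates on heat
kernels or Green functions are needed.
\end{abstract}

\noindent\textbf{A.M.S. subject classification:} 60H30, 35L71 (Primary); 28C20,
35J10

\noindent\textbf{Keywords:} Anderson Hamiltonian, nonlinear wave equation, Gibbs
measures, Gaussian free field, exponential transform

\tableofcontents

\section{Introduction}

This paper is about the Anderson wave equation, formally given by
\begin{equation}\label{eq:formal}
  \partial_t^2u+\text{``$(-\Delta+\xi)u$''}=-\text{``$u^3$''},
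  \qquad t\in\R,\quad x\in\T^2=(\R/\mathbb{Z})^2,
\end{equation}
where $\xi$ is a spatial white noise on a probability space
$(\Omega,\mathcal{F},\mathbb{P})$, and about its formal Gibbs measure
\begin{equation}\label{eq:formalmeasure}
  \exp\Big(-\int_{\T^2}\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2
  +\frac12\xi u^2+\frac14u^4\Big)\dd x\Big)\,\mathcal{D}(u,\partial_tu).
\end{equation}
The use of Gibbs measures to construct global solutions of dispersive equations
goes back to Bourgain \cite{B94,B96}, and the wave equation without $\xi$ was
treated by Oh and Thomann \cite{OT}. Barashkov, De Vecchi and Zachhuber
\cite{BDZ} gave a meaning to \eqref{eq:formal} and \eqref{eq:formalmeasure} and
proved invariance. Our aim is to prove their results by a shorter route.

Both terms in quotation marks have to be renormalized. The linear one becomes
the \emph{Anderson Hamiltonian}, the norm resolvent limit
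\begin{equation}\label{eq:AH}
  \mathbb{H}^\omega=\lim_{\delta\to0}\,(-\Delta+\xi_\delta(\omega)+c_\delta),
\end{equation}
where $\xi_\delta$ is a mollification of $\xi$ and $c_\delta\to\infty$ is
deterministic. It was constructed by paracontrolled calculus in
\cite{AC,GUZ,Mou} and by regularity structures in \cite{Lab}. In \cite{MvZ,MO}
it is obtained from a quadratic form, by means of the exponential transform of
Hairer and Labb\'e \cite{HL}, and this is the description we use. The operator
is bounded below. We choose any $K=K(\omega)\geq0$ for which the first of the
two operators
\[
  A:=\mathbb{H}^\omega+K+1,\qquad L:=1-\Delta
\]
is bounded below by a positive constant, and we put $m:=K+1$.

For the cubic term, fix an even function $0\leq\rho\in C_c^\infty(\R^2)$ of
integral one. For $\eps\in(0,1]$ let $J_\eps$ be convolution with
$\eps^{-2}\rho(\cdot/\eps)$, and let
\[
  a_\eps:=\operatorname{Tr}(J_\eps L^{-1}J_\eps)
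  =\sum_{k\in2\pi\mathbb{Z}^2}\frac{\hat\rho(\eps k)^2}{1+|k|^2}.
\]
The regularized equation is
\begin{equation}\label{eq:reg}
  \partial_t^2u_\eps+Au_\eps=-F_\eps(u_\eps),\qquad
  F_\eps(u):=J_\eps\big[(J_\eps u)^3-(3a_\eps+m)J_\eps u\big],
\end{equation}
with initial condition $(u_\eps,\partial_tu_\eps)|_{t=0}=z=(z_0,z_1)$. Solutions
are understood in the mild sense, see \eqref{eq:mild}.

Let $\mu^A$, $\mu^L$ and $\mu^I$ be the centred Gaussian measures with
covariances $A^{-1}$, $L^{-1}$ and the identity. They are the laws of the
Anderson Gaussian free field (AGFF), the standard Gaussian free field (GFF) and
white noise. Fix $\kappa>0$. On $\cH:=H^{-\kappa}\times H^{-1-\kappa}$ we
consider $\mu:=\mu^A\otimes\mu^I$ and the probability measures
\begin{equation}\label{eq:nueps}
  \nu_\eps(\mathrm{d}z):=\frac1{\mathcal{Z}_\eps}
  \exp\Big(-\frac14\int_{\T^2}(J_\eps z_0)^4
  +\frac{3a_\eps+m}2\int_{\T^2}(J_\eps z_0)^2\Big)\,\mu(\mathrm{d}z).
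\end{equation}
The next three statements contain Proposition 1, Theorem 1 and Theorem 2 of
\cite{BDZ}, respectively.

\begin{proposition}\label{prop:measure}
For almost every $\omega$, the measures $\nu_\eps$ converge in total variation,
as $\eps\to0$, to a probability measure $\nu$ which is equivalent to $\mu$.
\end{proposition}

\begin{theorem}\label{thm:main}
For almost every $\omega$ there is a Borel set $\cA\subset\cH$ with $\mu(\cA)=1$
and the following properties.
\begin{enumerate}[a)]
\item For all $z\in\cA$ and all $\eps\in(0,1]$, equation \eqref{eq:reg} has a
  unique global solution. The maps
  $\Phi^\eps_t:z\mapsto(u_\eps(t),\partial_tu_\eps(t))$ preserve $\nu_\eps$.
\item For all $z\in\cA$, the limit $\Phi_tz:=\lim_{\eps\to0}\Phi_t^\eps z$
  exists in $\cH$, locally uniformly in $t\in\R$.
\item $(\Phi_t)_{t\in\R}$ is a one parameter group of Borel maps of $\cA$ onto
  itself, and it preserves $\nu$.
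\end{enumerate}
\end{theorem}

No subsequence is taken in b). The counter term $a_\eps$ depends neither on $x$
nor on $\omega$: it is the one that belongs to the GFF, although the data are
sampled from the AGFF. The next theorem explains why this works.

\begin{theorem}\label{thm:coupling}
For almost every $\omega$ there are jointly Gaussian fields $\varphi^A\sim\mu^A$
and $\varphi^L\sim\mu^L$ such that $h:=\varphi^A-\varphi^L$ satisfies
$\E\|h\|_{H^r}^p<\infty$ for all $r<1$ and $1\leq p<\infty$.
\end{theorem}

Two constructions of a coupling are given in \cite{BDZ}. The first renormalizes
a stochastic control problem. The second, in Appendix B of that paper, applies
$A^{-1/2}$ and $L^{-1/2}$ to the same white noise, and compares the two heat
semigroups through the paracontrolled description of the domain of $A$,
following \cite{BDM}. For the parabolic equation, Eulry, Mouzard and Robert
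\cite{EMR} use a counter term depending on $x$ and $\omega$, together with a
paracontrolled analysis of the Green function. A general coupling criterion in
terms of the smoothness of covariance kernels can be found in \cite{JSW}.

We keep the second coupling of \cite{BDZ}, and replace its analysis by the bound
\begin{equation}\label{eq:key}
  \big\|(A+R^2)^{-1}-(L+R^2)^{-1}\big\|_{L^2\to L^2}\lesssim R^{-2-\gamma},
  \qquad R\geq1,\quad 0<\gamma<1.
\end{equation}
To prove it we apply the exponential transform only to the frequencies of the
noise above $R$, after which $L^\infty$ bounds suffice to compare the two
quadratic forms. Theorem \ref{thm:coupling} follows from \eqref{eq:key} by
Bessel's inequality. Discarding low frequencies in order to bring such a
transformation close to the identity is a familiar device \cite{GUZ,Mou,MvZ}.
The point here is to match the cut-off to the spectral parameter, and to observe
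that an $L^2$ operator norm is all that the coupling requires.

The rest of the proof combines known ideas, arranged around one functional $\cN$
which measures the convergence of the polynomials $v\mapsto F_\eps(\varphi+v)$.
Its behaviour under translations of $\varphi$ gives both the passage from the
GFF to the AGFF and the group property. The measure is constructed by Nelson's
argument \cite{Nel}. We subtract the linear evolution as in \cite{B96,DPD,OT},
and for fixed $\eps$ we use the energy estimate of Burq and Tzvetkov \cite{BT}.
For the limit we use Bourgain's argument in the form given by Da Prato and
Debussche \cite{DPD}, that is, we integrate Duhamel's formula against the
invariant measure. No lower bound on the local existence time is then needed.

Section \ref{sec:prel} describes the quadratic form of $A$ and the Wick powers
of the GFF. In Section \ref{sec:coupling} we prove \eqref{eq:key}, Theorem
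\ref{thm:coupling} and Proposition \ref{prop:measure}. Section \ref{sec:local}
contains the local theory, and Section \ref{sec:global} the proof of Theorem
\ref{thm:main}. The textbook results we rely on are stated in Appendix
\ref{app}. No result of \cite{BDZ} is used.

\medskip
\noindent\textbf{Notation}: Function spaces are real and, unless stated
otherwise, on $\T^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for
the norm and pairing of $L^2$, $\|u\|_{H^r}=\|L^{r/2}u\|$,
$\cC^r=B^r_{\infty,\infty}$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. Spaces such
as $C(\R;B)$ and $C^1(\R;B)$ carry the topology of locally uniform convergence.
After Lemma \ref{lem:form}, $\omega$ is fixed and $\E$ refers to the Gaussian
fields. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on
$\omega$, $K$, $\rho$ and fixed exponents. They do not depend on $\eps$, except
in Section \ref{sec:fixedeps}. We assume $\kappa<1$, since the statements for
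larger $\kappa$ follow by inclusion.

\section{Preliminaries}\label{sec:prel}

\subsection{Anderson Hamiltonian and its quadratic form}

Let $X_\delta$ be the mean zero solution of
$\Delta X_\delta=\xi_\delta-\langle\xi,1\rangle$, and let $c_\delta$ be the
expectation of $|\nabla X_\delta(0)|^2$. The only fact about $\xi$ that we need
is the following standard second chaos computation, see \cite[Section 1]{MO} and
also \cite{HL}:
\begin{equation}\label{eq:noise}
  (X_\delta,\,|\nabla X_\delta|^2-c_\delta)\ \text{ converges in probability in }
  \cC^{\gamma}\times\cC^{\gamma-1}\text{ for every }\gamma<1.
\end{equation}
The other usual choices of $c_\delta$ in \eqref{eq:AH} differ from this one by a
convergent quantity. They only add a constant to $\mathbb{H}^\omega$, which does
not affect the next lemma.

Every $Z\in\cC^{-1/2}$ is the sum of its mean and the divergence of the bounded
vector field $\nabla\Delta^{-1}(Z-\langle Z,1\rangle)$. Integration by parts
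therefore defines $\langle Z,v^2\rangle$ for $v\in H^1$, and
\begin{equation}\label{eq:Z}
  |\langle Z,v^2\rangle|\lesssim\|Z\|_{\cC^{-1/2}}\|v\|\,\|v\|_{H^1}.
\end{equation}

\begin{lemma}[cf.\ \cite{MvZ,MO}]\label{lem:form}
For almost every $\omega$ there are $X\in\bigcap_{\gamma<1}\cC^\gamma$ and
$Z\in\cC^{-1/2}$ such that the quadratic form $\mathfrak{a}(u)=\|A^{1/2}u\|^2$
has domain $e^XH^1$, and
\begin{equation}\label{eq:form}
  \mathfrak{a}(e^Xv)=\int_{\T^2}e^{2X}|\nabla v|^2+\langle Z,v^2\rangle,
  \qquad v\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
For $u=e^{X_\delta}v$, an integration by parts gives
\[
  \int\big(|\nabla u|^2+(\xi_\delta+c_\delta)u^2\big)
  =\int e^{2X_\delta}|\nabla v|^2+\langle Z_\delta,v^2\rangle,\qquad
  Z_\delta:=e^{2X_\delta}\big(\langle\xi,1\rangle+c_\delta-|\nabla X_\delta|^2\big).
\]
By \eqref{eq:noise}, along a sequence $\delta\to0$ we have almost surely
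\eqref{eq:AH}, $X_\delta\to X$ in every $\cC^\gamma$ with $\gamma<1$, and
$Z_\delta\to Z_0$ in $\cC^{-1/2}$. Let $B_\delta:H^1\to H^{-1}$ be the operator
of the form $\int e^{2X_\delta}(|\nabla v|^2+\lambda v^2)+\langle
Z_\delta,v^2\rangle$. By \eqref{eq:Z}, these operators are uniformly coercive
for large $\lambda$, and they converge in norm to the operator $B_0$ defined in
the same way by $X$ and $Z_0$. Hence
\[
  (\mathbb{H}^\omega+\lambda)^{-1}
  =\lim_{\delta\to0}e^{X_\delta}B_\delta^{-1}e^{X_\delta}=e^XB_0^{-1}e^X.
\]
So $\mathbb{H}^\omega+\lambda$ is the operator of the closed form
$e^Xv\mapsto\langle B_0v,v\rangle$. Adding a constant to the operator adds a
multiple of $e^{2X}$ to $Z_0$, and \eqref{eq:form} follows.
\end{proof}

From now on we use only that $A$ is strictly positive and has the form
\eqref{eq:form}. Let $(e_l)_{l\geq1}$ be the real trigonometric orthonormal
basis, ordered so that $Le_l=\beta_l^2e_l$ with $\beta_l$ nondecreasing. Then
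$\beta_l\approx\sqrt l$.

\begin{lemma}\label{lem:spectral}
There is an orthonormal basis $(f_j)_{j\geq1}$ of $L^2$ with
$Af_j=\alpha_j^2f_j$ and $\alpha_j\approx\sqrt j$. For $|r|<1$ we have
$f_j\in H^r$, and $u\mapsto(\alpha_j^r\langle u,f_j\rangle)_j$ is an isomorphism
of $H^r$ onto $\ell^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, \eqref{eq:form} and the strict positivity of $A$ we have
$\mathfrak{a}(e^Xv)\approx\|v\|_{H^1}^2$, and clearly $\|e^Xv\|\approx\|v\|$.
Thus $A$ has compact resolvent, and the min-max principle gives
$\alpha_j\approx\beta_j$. By interpolation, multiplication by $e^X$ is an
isomorphism of $H^r$ onto $D(A^{r/2})$ for $0\leq r\leq1$. For $r<1$ it is also
an automorphism of $H^r$, since $e^{\pm X}\in\cC^\gamma$ for all $\gamma<1$.
Hence $D(A^{r/2})=H^r$ for $0\leq r<1$. Negative $r$ follow by duality.
\end{proof}

\subsection{Wick powers of the GFF}

Fix the small exponent $\sigma:=1/600$. For a family $Y=(Y_\eps)_{\eps\in(0,1]}$
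in a Banach space $B$ put
\[
  [Y]_B:=\sup_\eps\|Y_\eps\|_B
  +\sup_{\eps\neq\eta}\frac{\|Y_\eps-Y_\eta\|_B}{|\eps-\eta|^\sigma}.
\]
If this is finite, $Y_\eps$ converges as $\eps\to0$. Since $\hat\rho$ is bounded
and Lipschitz,
\begin{equation}\label{eq:rho}
  |\hat\rho(\eps k)-\hat\rho(\eta k)|\lesssim|\eps-\eta|^b\langle k\rangle^b,
  \qquad 0\leq b\leq1.
\end{equation}
Let $\He_n(x;a)$, $n=1,\dots,4$, be the Hermite polynomials $x$, $x^2-a$,
$x^3-3ax$ and $x^4-6ax^2+3a^2$. The next lemma is classical \cite{DPD,Nel}. We
include the proof because we need a bound over the whole range of $\eps$.

\begin{lemma}\label{lem:wick}
Let $\varphi^L\sim\mu^L$ and $W^n_\eps:=\He_n(J_\eps\varphi^L;a_\eps)$, where
$1\leq n\leq4$. Then $[W^n]_{\cC^{-1/32}}$ has finite moments of all orders.
\end{lemma}

\begin{proof}
The variance of $J_\eps\varphi^L(x)$ is $a_\eps$. By Wick's formula and
\eqref{eq:rho} with $b=2\sigma$, for every $x$,
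\begin{align*}
  \E\big|L^{-1/128}(W^n_\eps-W^n_\eta)(x)\big|^2
  &=n!\sum_{k_1,\dots,k_n\in2\pi\mathbb{Z}^2}
  \frac{\big|\prod_i\hat\rho(\eps k_i)-\prod_i\hat\rho(\eta k_i)\big|^2}
  {\langle k_1+\dots+k_n\rangle^{1/32}\prod_i\langle k_i\rangle^2}\\
  &\lesssim|\eps-\eta|^{4\sigma}\sum_{k_1,\dots,k_n}
  \langle k_1+\dots+k_n\rangle^{-1/32}\prod_i\langle k_i\rangle^{4\sigma-2}.
\end{align*}
The last sum is finite by Young's and H\"older's inequalities, because
$\langle k\rangle^{4\sigma-2}\in\ell^{280/279}$ and
$\langle k\rangle^{-1/32}\in\ell^{280/n}$. Hypercontractivity, integration in
$x$ and the embedding \eqref{eq:embed} give
\[
  \E\|W^n_\eps-W^n_\eta\|_{\cC^{-1/32}}^p\lesssim|\eps-\eta|^{2\sigma p},
  \qquad p\geq128.
\]
The map $\eps\mapsto W^n_\eps$ is continuous on $(0,1]$, and
$\|W_1^n\|_{L^\infty}\lesssim(1+\|\varphi^L\|_{H^{-\kappa}})^n$ has all moments.
Kolmogorov's criterion concludes the proof.
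\end{proof}

\section{A coupling between GFF and AGFF}\label{sec:coupling}

\subsection{Comparison of the resolvents}

\begin{lemma}\label{lem:resolvent}
Let $0<\gamma<1$. The operators $D_R:=(A+R^2)^{-1}-(L+R^2)^{-1}$ satisfy
$\|D_R\|_{L^2\to L^2}\lesssim R^{-2-\gamma}$ for $R\geq1$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $X_R:=J_{1/R}X$ and $U:=e^{X-X_R}$. Since
$X\in\cC^\gamma$,
\begin{equation}\label{eq:U}
  \|U-1\|_{L^\infty}\lesssim R^{-\gamma},\qquad
  \|\nabla X_R\|_{L^\infty}\lesssim R^{1-\gamma},\qquad
  \|X_R\|_{L^\infty}\lesssim1.
\end{equation}
As $X_R$ is smooth, the domain of $\mathfrak{a}$ is $UH^1$. For $w\in H^1$ and
$v=e^{-X_R}w$, formula \eqref{eq:form} reads
\[
  \mathfrak{a}(Uw)+R^2\|Uw\|^2
  =\int U^2\big(|\nabla w-w\nabla X_R|^2+R^2w^2\big)+\langle Z,v^2\rangle.
\]
Let $\mathfrak{b}(w)=\|\nabla w\|^2+(1+R^2)\|w\|^2$ be the form of $L+R^2$. Then
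$\|w\|\leq R^{-1}\mathfrak{b}(w)^{1/2}$, so \eqref{eq:U} and \eqref{eq:Z} give
\[
  \|w\nabla X_R\|\lesssim R^{-\gamma}\mathfrak{b}(w)^{1/2},\qquad
  |\langle Z,v^2\rangle|\lesssim\|v\|\,\|v\|_{H^1}\lesssim R^{-1}\mathfrak{b}(w).
\]
Consequently, uniformly in $w$,
\[
  \mathfrak{a}(Uw)+R^2\|Uw\|^2=(1+O(R^{-\gamma}))\,\mathfrak{b}(w).
\]
For $f\in L^2$, the variational formula for the inverse of a positive operator
now yields
\begin{align*}
  \langle f,(A+R^2)^{-1}f\rangle
  &=\sup_{0\neq w\in H^1}\frac{\langle f,Uw\rangle^2}{\mathfrak{a}(Uw)+R^2\|Uw\|^2}
  =(1+O(R^{-\gamma}))\,\langle Uf,(L+R^2)^{-1}Uf\rangle\\
  &=\langle f,(L+R^2)^{-1}f\rangle+O(R^{-2-\gamma})\|f\|^2.
\end{align*}
In the last step we used \eqref{eq:U} and
$\|(L+R^2)^{-1}\|_{L^2\to L^2}\leq R^{-2}$. Since $D_R$ is self-adjoint, this
proves the lemma.
\end{proof}

\subsection{Construction of the coupling}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
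Let $(\zeta(f))_{f\in L^2}$ be a white noise, and put
\[
  \varphi^A:=\sum_l\zeta(A^{-1/2}e_l)\,e_l,\qquad
  \varphi^L:=\sum_l\zeta(L^{-1/2}e_l)\,e_l.
\]
These fields have the required covariances. For $0\leq r<\gamma<1$,
\[
  \E\|h\|_{H^r}^2=\sum_l\beta_l^{2r}\|(A^{-1/2}-\beta_l^{-1})e_l\|^2
  =\sum_{j,l}\beta_l^{2r}d_{jl}^2,\qquad
  d_{jl}:=(\alpha_j^{-1}-\beta_l^{-1})\langle f_j,e_l\rangle.
\]
We split the sum into the blocks $M^2\leq j<4M^2$, $N^2\leq l<4N^2$, where
$M,N\in\{1,2,4,\dots\}$. On such a block $\alpha_j\approx M$ and
$\beta_l\approx N$. With $R=\max(M,N)$ we therefore have
\[
  |\langle f_j,D_Re_l\rangle|
  =\frac{|\alpha_j-\beta_l|(\alpha_j+\beta_l)}{(\alpha_j^2+R^2)(\beta_l^2+R^2)}
  \,|\langle f_j,e_l\rangle|
  \approx\frac{MN}{R^3}|d_{jl}|=\frac{\min(M,N)}{R^2}|d_{jl}|.
\]
By Bessel's inequality in the index with the longer range, the sum of
$\langle f_j,D_Re_l\rangle^2$ over the block is at most
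$3\min(M,N)^2\|D_R\|_{L^2\to L^2}^2$. Lemma \ref{lem:resolvent} then gives
\[
  \sum_{\text{block}}d_{jl}^2\lesssim R^4\|D_R\|_{L^2\to L^2}^2
  \lesssim R^{-2\gamma}.
\]
Hence $\E\|h\|_{H^r}^2\lesssim\sum_{M,N}\max(M,N)^{2r-2\gamma}<\infty$. The
higher moments are finite because $h$ is Gaussian.
\end{proof}

\subsection{The renormalized cube and the Gibbs measure}\label{sec:cube}

Let $\cP$ be the space of continuous polynomial maps $P:H^{7/8}\to H^{-1/8}$ of
degree at most three, with the norm
\[
  \|P\|_\cP:=\sup_v\frac{\|P(v)\|_{H^{-1/8}}}{(1+\|v\|_{H^{7/8}})^3}.
\]
By polarization, this norm is equivalent to the sum of the norms of the
symmetric multilinear coefficients of $P$. So $\cP$ is a Banach space, and
\begin{equation}\label{eq:lip}
  \|P(v)-P(v')\|_{H^{-1/8}}\lesssim\|P\|_\cP\,
  (1+\|v\|_{H^{7/8}}+\|v'\|_{H^{7/8}})^2\,\|v-v'\|_{H^{7/8}}.
\end{equation}
For $\varphi\in H^{-\kappa}$ we define
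\[
  F_\eps^\varphi:=F_\eps(\varphi+\cdot)\in\cP,\qquad
  \cN(\varphi):=[F^\varphi]_\cP\in[0,\infty].
\]
Each $F_\eps$ is a continuous polynomial map from $H^{-\kappa}$ to $L^2$. Thus
$\varphi\mapsto F_\eps^\varphi$ is continuous and $\cN$ is lower semicontinuous.
Directly from the definition of the norm,
\begin{equation}\label{eq:shift}
  \cN(\varphi+h)\leq(1+\|h\|_{H^{7/8}})^3\,\cN(\varphi),\qquad h\in H^{7/8}.
\end{equation}
Put $F_0(\varphi):=\lim_{\eps\to0}F_\eps(\varphi)\in H^{-1/8}$ if
$\cN(\varphi)<\infty$, and $F_0(\varphi):=0$ otherwise. By \eqref{eq:shift},
$F_0^\varphi:=F_0(\varphi+\cdot)$ belongs to $\cP$, and
\begin{equation}\label{eq:rate}
  \|F_\eps^\varphi-F_0^\varphi\|_\cP\leq\eps^\sigma\cN(\varphi).
\end{equation}

\begin{lemma}\label{lem:N}
We have $\cN\in L^p(\mu^A)$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Take $\varphi^A=\varphi^L+h$ as in Theorem \ref{thm:coupling}. Expanding the
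cube,
\begin{equation}\label{eq:expand}
  F_\eps(\varphi^L+v)=J_\eps\big[W^3_\eps+3W^2_\eps J_\eps v
  +3W^1_\eps(J_\eps v)^2+(J_\eps v)^3-m(W^1_\eps+J_\eps v)\big].
\end{equation}
By \eqref{eq:rho}, $\eps\mapsto J_\eps$ is bounded and $\sigma$-H\"older in
operator norm, both from $H^{7/8}$ to $H^{3/4}$ and from $H^{-1/16}$ to
$H^{-1/8}$. The product estimate \eqref{eq:product} therefore gives
\begin{equation}\label{eq:NL}
  \cN(\varphi^L)\lesssim1+\sum_{n=1}^3[W^n]_{\cC^{-1/32}}.
\end{equation}
This has all moments by Lemma \ref{lem:wick}. By \eqref{eq:shift} and Theorem
\ref{thm:coupling}, so does $\cN(\varphi^A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
The density $g_\eps:=\mathrm{d}\nu_\eps/\mathrm{d}\mu$ is proportional to
$e^{-V_\eps(z_0)}$, where
\[
  V_\eps(\varphi):=\int_{\T^2}\Big(\frac14\He_4(J_\eps\varphi;a_\eps)
  -\frac m2\He_2(J_\eps\varphi;a_\eps)\Big).
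\]
The $L^2$ gradient of $V_\eps$ is $F_\eps$. Hence
\[
  V_\eps(\varphi^A)=\Big\langle\frac14W^4_\eps-\frac m2W^2_\eps,1\Big\rangle
  +\int_0^1\langle F_\eps(\varphi^L+\tau h),h\rangle\dd\tau,
\]
and so
\[
  [V(\varphi^A)]_\R\lesssim[W^4]_{\cC^{-1/32}}+[W^2]_{\cC^{-1/32}}
  +(1+\|h\|_{H^{7/8}})^4\,\cN(\varphi^L).
\]
The right-hand side has all moments, by Lemma \ref{lem:wick}, \eqref{eq:NL} and
Theorem \ref{thm:coupling}. Thus $V_\eps$ converges $\mu^A$-almost surely to a
finite limit $V_0$, and
$\|V_\eps-V_\eta\|_{L^2(\mu^A)}\lesssim|\eps-\eta|^\sigma$.

We conclude with Nelson's argument. Let $n\geq2$ be an integer and
$\eta=\max(\eps,e^{-n})$. Then $a_\eta\lesssim n$, so that $V_\eta\geq-C_0n^2$
everywhere. Since $V_\eps-V_\eta$ is a polynomial of degree four, Markov's
inequality and hypercontractivity with $p=n^3$ give
\[
  \mu^A(V_\eps<-C_0n^2-1)\leq\|V_\eps-V_\eta\|_{L^p(\mu^A)}^p
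  \leq(Cn^6e^{-\sigma n})^{n^3}\leq e^{-n^3}
\]
for $n\geq n_0$, where $C_0$, $C$ and $n_0$ do not depend on $\eps$. Therefore
$e^{-V_\eps}$ is bounded in every $L^q(\mu^A)$, $q<\infty$, and converges there
to $e^{-V_0}>0$. After normalization,
\begin{equation}\label{eq:density}
  g_\eps\to g_0>0\quad\text{$\mu$-almost surely and in }L^1(\mu),\qquad
  \sup_\eps\|g_\eps\|_{L^2(\mu)}<\infty.
\end{equation}
We set $\nu:=g_0\mu$.
\end{proof}

\section{Local-in-time solutions}\label{sec:local}

\subsection{The linear flow}

Let $E:=H^{7/8}\times H^{-1/8}\subset\cH$. By Lemma \ref{lem:spectral}, the
equation $\partial_t^2\theta+A\theta=0$ generates a bounded, strongly continuous
group on $E$. On $\cH$ some care is needed, because the $f_j$ are too rough to
be paired with an arbitrary element of $H^{-1-\kappa}$. We therefore single out
a subspace of full measure on which the linear flow makes sense. Let $Q_n$ be
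the Fourier projection onto the frequencies $|k|\leq2^n$.

\begin{definition}
A \emph{free wave} is a function
$\theta\in C(\R;H^{-\kappa})\cap C^1(\R;H^{-1-\kappa})$ such that, for every
$j$, the functions $\langle\theta(\cdot),Q_nf_j\rangle$ converge in $C^1(\R)$ as
$n\to\infty$ to a solution of $\ddot y+\alpha_j^2y=0$. We denote by
$\cL\subset\cH$ the set of initial values $(\theta(0),\partial_t\theta(0))$ of
free waves.
\end{definition}

Free waves form a Borel linear subspace of a separable Fr\'echet space, and time
translations of free waves are free waves. If $\theta$ is a free wave with
initial value $z$, then
\begin{equation}\label{eq:coord}
  \langle\theta(t),f_j\rangle=q_j\cos\alpha_jt+p_j\frac{\sin\alpha_jt}{\alpha_j},
  \qquad q_j:=\langle z_0,f_j\rangle,\quad
  p_j:=\lim_{n\to\infty}\langle z_1,Q_nf_j\rangle.
\end{equation}
By Lemma \ref{lem:spectral} these numbers determine $\theta$, which we denote by
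$\theta_z$. So the Borel maps $\theta\mapsto z$ and $z\mapsto(q_j,p_j)_j$ are
injective. By the Lusin--Souslin theorem, $\cL$ is a Borel set,
$z\mapsto\theta_z$ is Borel, and the coordinates $(q_j,p_j)$ generate the Borel
$\sigma$-algebra of $\cL$. The maps
\[
  S(t)z:=(\theta_z(t),\partial_t\theta_z(t))
\]
form a group of linear maps of $\cL$. Since $Q_nf_j\to f_j$ in $H^{1/8}$, we
have $E\subset\cL$, and $S(t)$ extends the group on $E$.

\begin{lemma}\label{lem:linear}
We have $\mu(\cL)=1$. Under $\mu$ the variables $\alpha_jq_j$ and $p_j$,
$j\geq1$, are independent standard Gaussians, and $S(t)$ preserves $\mu$.
\end{lemma}

\begin{proof}
Let $\chi_j,\chi_j'$ be independent standard Gaussians. For $f\in H^{\kappa/2}$
put
\[
  \theta(t):=\sum_j\frac{\chi_j\cos\alpha_jt+\chi_j'\sin\alpha_jt}{\alpha_j}f_j,
  \qquad
  \psi_f(t):=\sum_j(\chi_j'\cos\alpha_jt-\chi_j\sin\alpha_jt)\langle f,f_j\rangle.
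\]
By Lemma \ref{lem:spectral}, almost surely $\theta\in C(\R;H^{-\kappa})$.
Moreover $\E\psi_f(t)^2=\|f\|^2$ and
\[
  \E|\psi_f(t)-\psi_f(t')|^2
  =\sum_j|e^{i\alpha_jt}-e^{i\alpha_jt'}|^2\langle f,f_j\rangle^2
  \lesssim|t-t'|^\kappa\|f\|_{H^{\kappa/2}}^2.
\]
By Kolmogorov's criterion, the Gaussian process $\psi_f$ has a continuous
version, and
\begin{equation}\label{eq:psi}
  \E\sup_{|t|\leq T}\psi_f(t)^2\lesssim_T\|f\|_{H^{\kappa/2}}^2.
\end{equation}
Termwise integration shows that $\partial_t\langle\theta,f\rangle=\psi_f$ almost
surely, for each $f\in H^\kappa$.

We apply \eqref{eq:psi} twice. First take $f=e_l$. Since
$\sum_l\beta_l^{-2-2\kappa}\beta_l^\kappa<\infty$, the series
$\sum_l\psi_{e_l}e_l$ converges almost surely in $C(\R;H^{-1-\kappa})$, and its
sum is $\partial_t\theta$. Next take $f=f_j-Q_nf_j$, whose $H^{\kappa/2}$ norm
is at most $2^{-n\kappa/2}\|f_j\|_{H^\kappa}$. Summing over $n$, we find that
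$\langle\theta,Q_nf_j\rangle\to\langle\theta,f_j\rangle$ in $C^1(\R)$ almost
surely.

Thus $\theta$ is almost surely a free wave. Its initial value has law $\mu$ and
satisfies $(\alpha_jq_j,p_j)=(\chi_j,\chi_j')$. By \eqref{eq:coord}, $S(t)$
rotates each of these pairs, so it preserves $\mu$.
\end{proof}

\subsection{Existence and convergence of approximations}

A \emph{solution} of \eqref{eq:reg} with datum $z\in\cL$ is a continuous
$\cH$-valued function $(u,\partial_tu)$ such that
\begin{equation}\label{eq:mild}
  (u,\partial_tu)(t)=S(t)z-\int_0^tS(t-\tau)\big(0,F_\eps(u(\tau))\big)\dd\tau.
\end{equation}
The integral is a continuous $E$-valued function, because $F_\eps$ maps every
Sobolev space continuously into $L^2$. We also consider \eqref{eq:mild} for
$\eps=0$, and then we require that $(u,\partial_tu)-S(\cdot)z$ be continuous in
$E$. In both cases, writing $u=\theta_z+v$ and $w=(v,\partial_tv)$, the equation
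becomes
\begin{equation}\label{eq:w}
  w(t)=-\int_0^tS(t-\tau)\big(0,P_\tau(v(\tau))\big)\dd\tau
\end{equation}
with $P_\tau=F_\eps^{\theta_z(\tau)}$. This is an ordinary differential equation
in $E$.

\begin{lemma}\label{lem:ode}
Let $P\in L^1_{\mathrm{loc}}(\R;\cP)$. Then \eqref{eq:w} has a unique maximal
solution $w\in C(I;E)$, where $I\ni0$ is an open interval, and $w$ is unbounded
near any finite endpoint of $I$. If $P^n\to P$ in $L^1_{\mathrm{loc}}(\R;\cP)$
and $I'\subset I$ is a compact interval containing $0$, then the corresponding
solutions $w^n$ exist on $I'$ for large $n$ and converge to $w$ in $C(I';E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, the integrand is bounded and Lipschitz on each ball of $E$,
with constants $C\|P_\tau\|_\cP$, where $C$ depends only on the radius. Starting
from any point of a given ball, Picard iteration therefore converges on every
interval on which $\int\|P_\tau\|_\cP\dd\tau$ is small enough. This proves the
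first claim. As long as $t\in I'$ and $\|w^n-w\|_E\leq1$ between $0$ and $t$,
\[
  \|w^n(t)-w(t)\|_E\leq C\|P^n-P\|_{L^1(I';\cP)}
  +C\Big|\int_0^t\|P_\tau\|_\cP\,\|w^n(\tau)-w(\tau)\|_E\dd\tau\Big|.
\]
Gronwall's lemma gives $\|w^n(t)-w(t)\|_E\leq C'\|P^n-P\|_{L^1(I';\cP)}$, with
$C'$ independent of $n$. For large $n$ this is less than $1/2$, so by continuity
$w^n$ exists and satisfies this bound on all of $I'$.
\end{proof}

\section{Globalization and invariance}\label{sec:global}

We will use the following observation twice.

\begin{lemma}\label{lem:limit}
Let $\Psi_n$ be Borel maps with values in $\cH$, defined $\mu$-almost
everywhere, which preserve finite measures $G_n\mu$. If $\Psi_n\to\Psi$ almost
everywhere and $G_n\to G$ in $L^1(\mu)$, then $\Psi$ preserves $G\mu$.
\end{lemma}

\begin{proof}
For bounded continuous $f:\cH\to\R$, pass to the limit in
$\int(f\circ\Psi_n)G_n\dd\mu=\int fG_n\dd\mu$.
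\end{proof}

\subsection{The regularized equation}\label{sec:fixedeps}

\begin{proposition}\label{prop:eps}
For all $\eps\in(0,1]$ and $z\in\cL$, equation \eqref{eq:mild} has a unique
global solution $\Phi_t^\eps z=S(t)z+w_\eps(t)$. The map
$(t,z)\mapsto w_\eps(t)\in E$ is Borel, and $\Phi_t^\eps$ preserves $\nu_\eps$.
\end{proposition}

\begin{proof}
We write $J=J_\eps$ and $\theta=\theta_z$. Lemma \ref{lem:ode} gives a unique
maximal solution $w_\eps=(v,\partial_tv)$. The forcing $F_\eps(\theta+v)$ is
continuous in $L^2$. Hence $w_\eps$ is continuous in $D(A^{1/2})\times L^2$, and
the linear energy identity shows that
\[
  \mathcal{E}:=1+\frac12\|\partial_tv\|^2+\frac12\mathfrak{a}(v)
  +\frac14\int(Jv)^4
\]
satisfies
\[
  \frac{\mathrm{d}\mathcal{E}}{\mathrm{d}t}
  =\big\langle J\partial_tv,\;
  (Jv)^3-(Jv+J\theta)^3+(3a_\eps+m)(Jv+J\theta)\big\rangle.
\]
On a bounded time interval $J\theta$ is a bounded function, so the second factor
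is pointwise $O(1+(Jv)^2)$. Thus
$|\mathrm{d}\mathcal{E}/\mathrm{d}t|\lesssim\mathcal{E}$ there. As
$\|w_\eps\|_E^2\lesssim\mathcal{E}$, the solution is global. By Lemma
\ref{lem:ode}, $w_\eps$ depends continuously on $\theta\in C(\R;H^{-\kappa})$,
which gives the measurability.

For the invariance, let $\Pi_nu:=\sum_{j\leq n}\langle u,f_j\rangle f_j$ and
replace $F_\eps$ by $\Pi_nF_\eps(\Pi_n\,\cdot)$ in \eqref{eq:mild}. In the
coordinates \eqref{eq:coord}, the pairs with $j>n$ then evolve linearly, and
the others follow the flow of the Hamiltonian
\[
  \frac12\sum_{j\leq n}(p_j^2+\alpha_j^2q_j^2)
  +V_\eps\Big(\sum_{j\leq n}q_jf_j\Big).
\]
This flow is global because $V_\eps$ is bounded below. By Liouville's theorem,
conservation of the Hamiltonian and Lemma \ref{lem:linear}, the solution map
$\Phi_t^{\eps,n}$ preserves $e^{-V_\eps(\Pi_nz_0)}\mu(\mathrm{d}z)$.

By Lemma \ref{lem:spectral}, $\Pi_n$ tends to the identity strongly on
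$H^{-\kappa}$, and in operator norm from $H^{7/8}$ to $H^{-\kappa}$ and from
$L^2$ to $H^{-1/8}$. Since $F_\eps:H^{-\kappa}\to L^2$ is a continuous
polynomial, it follows that
\[
  \Pi_nF_\eps\big(\Pi_n(\theta(t)+\cdot)\big)\to F_\eps^{\theta(t)}
  \quad\text{in }\cP,
\]
locally uniformly in $t$. Lemma \ref{lem:ode} gives
$\Phi_t^{\eps,n}z\to\Phi_t^\eps z$ for all $z\in\cL$. Finally
$e^{-V_\eps(\Pi_nz_0)}\to e^{-V_\eps(z_0)}$ pointwise and boundedly, so Lemma
\ref{lem:limit} applies.
\end{proof}

\subsection{Removing the regularization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the Borel set
\[
  \cG:=\{z\in\cL:\ \cN(\theta_z(\cdot))\in L^1_{\mathrm{loc}}(\R)\}.
\]
Under $\mu$, each $\theta_z(t)$ has law $\mu^A$ by Lemma \ref{lem:linear}. Hence
$\mu(\cG)=1$, by Lemma \ref{lem:N} and Fubini's theorem. For $z\in\cG$,
\eqref{eq:rate} shows that $F_\eps^{\theta_z(\cdot)}\to F_0^{\theta_z(\cdot)}$
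in $L^1_{\mathrm{loc}}(\R;\cP)$. By Lemma \ref{lem:ode}, applied along an
arbitrary sequence $\eps\to0$, equation \eqref{eq:w} for $\eps=0$ has a unique
maximal solution $w_0\in C(I_z;E)$, and
\begin{equation}\label{eq:conv}
  w_\eps\to w_0\quad\text{in $E$, locally uniformly on $I_z$, as }\eps\to0.
\end{equation}
We define
\[
  \cA:=\{z\in\cG:\ I_z=\R\},\qquad\Phi_tz:=S(t)z+w_0(t).
\]
Then a) follows from Proposition \ref{prop:eps} and b) from \eqref{eq:conv}.

\smallskip
\noindent\emph{The set $\cA$ has full measure.} Put
$b_{\eps,T}(z):=\sup_{|t|\leq T}\|w_\eps(t)\|_E$. By \eqref{eq:conv} and the
blow-up criterion of Lemma \ref{lem:ode}, a point $z\in\cG$ lies in $\cA$ if and
only if
\begin{equation}\label{eq:criterion}
  \liminf_{n\to\infty}b_{1/n,T}(z)<\infty\quad\text{for all }T\in\mathbb{N}.
\end{equation}
In particular $\cA$ is Borel. By \eqref{eq:mild} and the invariance of
$\nu_\eps=g_\eps\mu$,
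\begin{align*}
  \int b_{\eps,T}\,g_\eps\dd\mu
  &\lesssim\int_{-T}^T\!\int\|F_\eps(u_\eps(t))\|_{H^{-1/8}}\dd\nu_\eps\dd t\\
  &=2T\int\|F_\eps(z_0)\|_{H^{-1/8}}\dd\nu_\eps
  \leq2T\,\|\cN\|_{L^2(\mu^A)}\|g_\eps\|_{L^2(\mu)}.
\end{align*}
This is bounded uniformly in $\eps$, by Lemma \ref{lem:N} and
\eqref{eq:density}. Since $g_{1/n}\to g_0>0$ almost surely, Fatou's lemma gives
\eqref{eq:criterion} for $\mu$-almost every $z$.

\smallskip
\noindent\emph{Group property.} Let $z\in\cA$, $t_0\in\R$ and
$z':=\Phi_{t_0}z$. Since $z'-S(t_0)z\in E$, we have $z'\in\cL$ and
$\theta_{z'}-\theta_z(t_0+\cdot)\in C(\R;H^{7/8})$. By \eqref{eq:shift},
$z'\in\cG$. Splitting the integral in \eqref{eq:mild} at $t_0$ shows that
$t\mapsto\Phi_{t_0+t}z$ is a global solution of \eqref{eq:mild} with $\eps=0$
and datum $z'$. By uniqueness, $z'\in\cA$ and $\Phi_tz'=\Phi_{t_0+t}z$. As
$\Phi_0$ is the identity, each $\Phi_t$ is a bijection of $\cA$ with inverse
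$\Phi_{-t}$.

\smallskip
\noindent\emph{Invariance.} On $\cA$ the map $\Phi_t$ is the pointwise limit of
the Borel maps $\Phi_t^{1/n}$, which preserve $g_{1/n}\mu$. It is therefore
Borel, and it preserves $\nu$ by \eqref{eq:density} and Lemma \ref{lem:limit}.
\end{proof}

\begin{remark}
The proof identifies the limit as the unique mild solution of
$\partial_t^2u+Au=-F_0(u)$ with $(u,\partial_tu)\in S(\cdot)z+C(\R;E)$. Letting
$\eps\to0$ in \eqref{eq:expand} gives
\[
  F_0(\varphi^L+v)={:}(\varphi^L)^3{:}+3\,{:}(\varphi^L)^2{:}\,v
  +3\varphi^Lv^2+v^3-m(\varphi^L+v),
\]
so that $F_0(u)=u^{\circ3}-mu$ in the notation of \cite{BDZ}. The value $m=K+1$
played no role, and the results hold for every $m\in\R$.
\end{remark}

\appendix
\section{Function spaces and other standard tools}\label{app}

\noindent\textbf{Products and embeddings} \cite[Chapter 2]{BCD}. Multiplication
is continuous in the following cases:
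\begin{align*}
  H^a\times H^b&\to H^{a+b-1}&&(0<a,b<1),\\
  \cC^b\times H^a&\to H^a&&(0\leq a<b),\\
  \cC^{-a}\times H^b\to H^{-b},\qquad\cC^{-a}\times\cC^b&\to\cC^{-a}&&(0<a<b).
\end{align*}
In particular a product of at most three functions in $H^{3/4}$ lies in
$H^{1/4}$, and
\begin{equation}\label{eq:product}
  \|Yv_1\cdots v_n\|_{H^{-1/16}}\lesssim\|Y\|_{\cC^{-1/32}}
  \prod_{i=1}^n\|v_i\|_{H^{3/4}},\qquad0\leq n\leq3.
\end{equation}
The Besov embedding gives
\begin{equation}\label{eq:embed}
  \|Y\|_{\cC^{-1/32}}\lesssim\|L^{-1/128}Y\|_{L^p},\qquad p\geq128.
\end{equation}

\noindent\textbf{Interpolation} \cite[Chapter 1]{LM}. Let $B_1,B_2$ be strictly
positive self-adjoint operators on $L^2$. A bounded operator on $L^2$ which maps
$D(B_1)$ boundedly into $D(B_2)$ maps $D(B_1^r)$ boundedly into $D(B_2^r)$ for
$0\leq r\leq1$.

\medskip
\noindent\textbf{Wick's formula and hypercontractivity}
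\cite[Chapters 3 and 5]{Jan}. If $\chi,\chi'$ are centred jointly Gaussian
variables with variances $a,a'$, then
$\E[\He_n(\chi;a)\He_n(\chi';a')]=n!\,(\E\chi\chi')^n$. If $Y$ is an $L^2$ limit
of polynomials of degree at most $n$ in jointly Gaussian variables, then
$\|Y\|_{L^p}\leq C_np^{n/2}\|Y\|_{L^2}$ for all $p\geq2$.

\medskip
\noindent\textbf{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Let $Y$ be a
Banach space valued process on a bounded interval, with
$\E\|Y_t-Y_{t'}\|_B^p\leq C^p|t-t'|^{bp}$. If $0<b'<b-1/p$, then $Y$ has a
version whose $b'$-H\"older seminorm has $L^p$ norm $\lesssim C$.

\medskip
\noindent\textbf{The Lusin--Souslin theorem} \cite[Section 15.A]{Kec}. An
injective Borel map from a Borel subset of a Polish space into a Polish space
has a Borel image and a Borel inverse.

\end{document}
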